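# Deciding Coverability beyond Depth Boundedness in the π-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depth-bounded processes have been the largest known fragment of the π-calculus with decidable coverability, but they cannot maintain a call stack. We introduce a measure on causal runs, called *width*, which is bounded both for depth-bounded processes and for runs of bounded tree-width. For an arbitrary term and an arbitrary $k$, we show that it is decidable whether a target can be covered by a run of width at most $k$. The problem is $\mathbf F_{\varepsilon_0}$-complete, so it is no harder than its depth-bounded special case. Terms of bounded width recognise languages that neither of the two earlier restrictions allows.

We give two applications. Context-bounded coverability is decidable for depth-bounded systems whose threads are equipped with unbounded stacks. For recursive programs built from depth-bounded components, we give a type system and determine exactly which call architectures have decidable coverability.

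## I. Introduction

Processes of the π-calculus create channels and pass them to one another, so the graph of who shares a channel with whom changes as the system runs. This suffices to build the tape of a Turing machine, and automatic verification has to confine itself to fragments. The benchmark is Meyer's *depth-bounded* fragment [21], in which the simple paths of this graph have bounded length. Its configurations are well-quasi-ordered. Coverability is therefore decidable [21, 26], and it is $\mathbf F_{\varepsilon_0}$-complete [3]. D'Osualdo and Ong [11, 12] gave a type system that certifies a depth bound. Both they and Balasubramanian [3] describe the fragment as the most expressive one known to have decidable verification problems.

A depth bound, however, rules out recursion, because pending calls form a path. Re-encoding does not help, since no depth-bounded process recognises $\{a^nb^n\}$. Recursion is usually handled by another method, which bounds the tree-width of runs and applies tree automata [20, 6]. That method already fails for Petri nets. Neither method covers a system that has both recursion and unboundedly many mobile processes.

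### Contributions

Our first contribution is a common generalisation of the two methods. We assemble a run from pieces, in an order that need not be the order of execution. A piece may exchange unboundedly many processes and names with the rest of the run. We ask that its interface have bounded tree-depth, and that each of its outputs depend on boundedly many inputs of its two constituent pieces. The least such bound is the *width* of the run.

Theorem 1 states that coverability by a run of width at most $k$ is decidable and $\mathbf F_{\varepsilon_0}$-complete. It makes no assumption on the term. It thus gives a hierarchy of under-approximations for the full π-calculus, and a decision procedure for every term with a known width bound. Dropping either condition in the definition makes the problem undecidable.

The second contribution is a pair of classes for which a width bound can be computed.

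- Theorem 2 treats depth-bounded systems in which threads also have private stacks. Threads and names can be created and communicated without limit, and each thread is context-bounded.
- Theorems 3 and 4 treat recursive programs in which every procedure body is a depth-bounded concurrent system. Coverability is decidable for a call architecture if and only if every cycle contains a procedure that receives boundedly many messages on its parameters, or one that sends boundedly many.

Theorem 5 shows that the gain in expressive power is strict.

## II. Preliminaries

### Labelled forests

The height of a forest is the number of vertices on its longest branch. An *elimination forest* of a graph is a forest on its vertices in which any two adjacent vertices lie on a common branch. The *tree-depth* of the graph is the least height of such a forest. Tree-depth does not grow on taking subgraphs, and deleting a vertex lowers it by at most one.

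The *depth* of a family of finite sets of names is the tree-depth of the graph that joins two names when some set contains both. In an elimination forest of this graph, each set lies on one branch. If the depth is $d$, hanging each set below its deepest name shows that the incidence graph of the family has tree-depth at most $d+1$.

A labelled forest *embeds* in another if there is an injection that preserves roots, parents and labels. A sequence is *bad* if no member embeds in a later one. We use the fast-growing function $F_{\varepsilon_0}$ and the class $\mathbf F_{\varepsilon_0}$ as in [23].

**Fact 1.** Consider forests of height at most $h$ over $\ell$ labels, and let $n\ge2$. The bad sequences $T_0,T_1,\dots$ with $|T_i|\le n^{2^i}$ have length bounded by a computable function of $h,\ell,n$. The bound can be taken to be $F_{\varepsilon_0}(q(h,\ell,n))$ with $q$ primitive recursive.

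The first assertion follows from Higman's lemma, applied $h$ times, and König's lemma. The second is the length function theorem behind the upper bounds of [2, 3]; see also [15, 4]. We use it only for the complexity bound.

### The π-calculus

We use the polyadic calculus with guarded replication and definitions $A(\vec x):=P_A$:

$$P ::= \mathbf 0 \mid \nu x.P \mid P\parallel P \mid M \mid M^* \mid A\langle\vec x\rangle,\qquad M::=\textstyle\sum_i\pi_i.P_i,\qquad \pi::=a(\vec x)\mid\bar a\langle\vec x\rangle\mid\tau .$$

It is convenient to present its reduction semantics by multiset rewriting.

A *net* has finitely many predicates, some of them *persistent*, and finitely many rules

$$A_1(\vec x_1),\dots,A_m(\vec x_m)\ \to\ \nu\vec z.\ B_1(\vec y_1),\dots,B_n(\vec y_n).$$

The variables $\vec z$ occur in the conclusions but not in the premises. Every other variable of a conclusion occurs in a premise. A configuration is a multiset of atoms over names. A rule removes an instance of its premises and adds its conclusions, with fresh names for $\vec z$. Persistent atoms are never removed and may match several premises. Exactly one rule, the *initial* rule, has no premises, and it fires once, at the start. Throughout, $r\ge1$ bounds the arities and $s\ge2$ bounds the number of atoms in a rule.

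A predicate $G$ is *coverable* if some reachable configuration contains a $G$-atom. The depth of a collection of atoms is that of the family of their sets of names. A net *has depth at most $d$* if all its reachable configurations do.

A closed term is translated to a net in the standard way. Each occurrence of a choice, a replicated choice or a call is a predicate, whose arguments are its free names. Replicated choices are persistent. There is a rule for each $\tau$-summand, for each call, and for each pair of an input and an output summand of equal arity, with their subjects identified. Its conclusion is the continuation in standard form. Configurations then represent the reachable terms, and their depth is the least nesting of restrictions, as in [21, 11]. Coverability asks whether a given subterm can become active.

### Runs

A *run* is a finite acyclic bipartite graph of *events* and *tokens*, subject to the following conditions.

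- Each event is labelled by a rule. It has one incoming arc for each premise and one outgoing arc for each conclusion. At most one event is initial.
- Each token has exactly one incoming arc, from its *producer*. A non-persistent token has at most one outgoing arc.
- Tokens are labelled by atoms so that each event is an instance of its rule. We call this the *true* labelling.
- A pair of an event and one of its variables $\vec z$ is a *creation* of the name assigned to that variable. No name has two creations.

A name in a conclusion is either created there or copied from a premise, so every occurrence can be traced back to a creation. The creation of a name therefore precedes all its occurrences. It follows that the topological orders of runs are exactly the executions of the net.

A *witness* for $G$ is a run with a distinguished $G$-token $g$ such that every event has a path to $g$. Clearly $G$ is coverable if and only if it has a witness.

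An *idle* event is an instance of $A(\vec x)\to A(\vec x)$. A *subdivision* of a witness is a witness that may also use idle events, and from which the original is recovered by contracting them. To subdivide an arc from a token to an event is to insert an idle event on it.

## III. The notion of width

Let $X$ be a set of events of a witness. An *input* of $X$ is a token that is produced outside $X$ and used in $X$. An *output* is a token that is produced in $X$ and is used outside $X$ or equals $g$. An input *feeds* an output if there is a path between them with all its events in $X$. Following a path to $g$ shows that every event of $X$ leads within $X$ to an output. In particular, every input feeds some output.

A *view* of $X$ is a relabelling of the tokens adjacent to $X$, keeping their predicates, under which each event of $X$ is still an instance of its rule. Views allow a piece to use a placeholder for a name that it has yet to receive.

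**Definition 1 (Decomposition).** A *decomposition* of a witness is a binary tree whose nodes are nonempty sets $X$ of events, each with a view $\lambda_X$. The root is the set of all events, with the true labelling. Leaves are singletons, and an inner node is the disjoint union of its two children. For each child $Y$ of $X$ there is a substitution $\sigma$ of names such that $\lambda_X=\sigma\circ\lambda_Y$ on the tokens adjacent to $Y$.

**Definition 2 (Interface, support).** The *interface* $I(X)$ of a node is the graph on its inputs, its outputs, and the names in their $\lambda_X$-labels. A token is adjacent to its names, and an input is adjacent to the outputs it feeds.

Let $o$ be an output of an inner node $X$. A token $t$ is in the *support* of $o$ if there is a path $t\to e\to\cdots\to o$ with all its events in $X$, such that $t$ is an input of the child containing $e$. At a leaf, the support is the set of inputs.

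The support of $o$ contains every input of $X$ that feeds $o$.

**Definition 3 (Width).** A node has width at most $k$ if its interface has tree-depth at most $k$ and each of its outputs has a support of size at most $k$. A decomposition has width at most $k$ if all its nodes do. A witness has width at most $k$ if some subdivision of it has such a decomposition. A net or term has *bounded width* if one $k$ bounds the width of all its witnesses, for all predicates.

A leaf always has width at most $s+1$.

**Example 1 (Stack).** Consider the net

$$\to\nu u.\,U(u),B(u)\qquad U(u)\to\nu u'.\,U(u'),F(u',u)\qquad U(u)\to D(u)$$
$$D(u'),F(u',u)\to D(u)\qquad D(u),B(u)\to G.$$

Its depth is unbounded, because the $F$-atoms form a path. A witness for $G$ consists of $n$ pushes, a turn and $n$ pops, between an initial and a final event. Start from the turn and add pushes and pops alternately. Every node then has at most three inputs and outputs altogether, so the width does not depend on $n$.

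**Proposition 1.**

a) If a net has depth at most $d$, all its witnesses have width at most $\max(d,s)+1$.

b) A witness of tree-width $t$ has width at most $2s(t+1)+2$.

*Proof.* Use the true labelling for every view.

a) Add the events one at a time in a topological order. A prefix has no inputs, and its outputs belong to a reachable configuration. Its interface thus has tree-depth at most $d+1$. Its supports consist of premises of its last event.

b) In a tree decomposition, replace each event in a bag by the tokens adjacent to it. Bags now have at most $s(t+1)$ tokens, and the bags containing a given token are still connected. Attach each event as a leaf to a bag that contained it, and make the tree binary by duplicating bags. A token adjacent to events on both sides of a tree edge lies in a bag at that edge. Counting $g$, each node therefore has at most $b=s(t+1)+1$ inputs and outputs. Its interface has tree-depth at most $b+1$, and its supports have size at most $2b$. ∎

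Every set $X$ has a most general view, which we call *free*. Give each argument position of each adjacent token its own name. Then identify two positions whenever an event of $X$ assigns them the same variable, and close transitively. At the root, the free view is the true labelling up to renaming. Free views therefore turn any binary tree on the events into a decomposition.

**Lemma 1.** In the free view of $X$, every name occurs in an input or is created in $X$, and distinct created names have distinct true names. If $X$ has at most $K$ inputs and its outputs have depth at most $d$ in the true labelling, then $I(X)$ has tree-depth at most $K(r+1)+d+1$.

*Proof.* Tracing a position backwards ends at an input or at a creation. Distinct created names come from distinct creations, so their true names differ. Now delete the inputs and their names, at most $K(r+1)$ vertices. What remains is a subgraph of the incidence graph of the truly labelled outputs. ∎

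Both conditions in Definition 3 are needed.

**Proposition 2.** The existence of a witness of width at most $k$ becomes undecidable if the condition on tree-depth is dropped. It also becomes undecidable if, in place of the support, one counts only the inputs of $X$ that feed an output.

*Proof.* In both variants every witness has width at most $\max(s+1,r+2)$, so the problem becomes unrestricted coverability. For the first, use the decomposition of Proposition 1(a).

For the second, subdivide every arc that leaves a token. Let the children of the root be the set of original events and the set of idle events, and use free views. No two original events now share a token, so below the first child each component of an interface comes from one event. Below the second child, each component consists of one input, its names and some copies of it. ∎

## IV. Deciding coverability

**Theorem 1 (Short witnesses).** There is a computable function $f$ such that, if a predicate of a net $N$ has a witness of width at most $k$, then it has one of width at most $k$ with at most $f(N,k)$ events. Given $N$, $G$ and $k$, deciding whether $G$ has a witness of width at most $k$ is $\mathbf F_{\varepsilon_0}$-complete.

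In this section we add the idle rules to the net, so that a subdivision is itself a witness. The proof shortens a witness by putting a small piece in the place of a larger one.

**Definition 4 (Embedding).** An *embedding* of a node $X$ in a node $X'$ is an injection $h$ from the vertices of $I(X)$ to those of $I(X')$ such that:

1. $h$ maps inputs to inputs, outputs to outputs and names to names, and $\lambda_{X'}(h(t))=h(\lambda_X(t))$ for each token $t$;
2. a name $n$ is created in $X$ under $\lambda_X$ if and only if $h(n)$ is created in $X'$ under $\lambda_{X'}$;
3. for each output $o$, $h$ maps the inputs feeding $o$ *onto* the inputs feeding $h(o)$.

**Lemma 2 (Replacement).** Suppose that, in a decomposition of width at most $k$, a node $X$ embeds in a proper descendant $X'$. Then the same predicate has a witness with fewer events and a decomposition of width at most $k$.

*Proof.* Let $X''$ consist of the events of $X'$ that lead within $X'$ to $h(o)$ for some output $o$ of $X$. The set $X''$ is closed under predecessors in $X'$. By (3), and since every input of $X$ feeds an output, the inputs of $X''$ are exactly the images of the inputs of $X$.

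Take the events outside $X$ with their adjacent tokens, and a disjoint copy of $X''$ with its adjacent tokens. Identify $t$ with $h(t)$ for each input and output $t$ of $X$. The new graph has fewer events and at most one initial event. By (3):

$(*)$ An input $t$ feeds an output $o$ through $X$ in the old graph if and only if it does so through the copy in the new graph.

*The graph.* Each token has one producer, since $h$ is injective and respects inputs and outputs. A non-persistent input of $X$ had no arc to an event outside $X$. For a non-persistent output $o$, the token $h(o)$ is an output of $X'$ and so has no arc into $X'$. Hence non-persistent tokens still have at most one outgoing arc.

A cycle would have to visit both the copy and the outside. By $(*)$, its maximal passages through the copy could be replaced by passages through $X$, giving a cycle in the old run. So the graph is acyclic. By $(*)$ again, every outside event still has a path to $g$. Every event of the copy leads to an output of $X$, and hence to $g$.

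*The views.* Rename the names of $\lambda_{X'}$ so that $h$ is the identity on names and all other names of $\lambda_{X'}$ are *new*, that is, used in no other view. For each node $Z\supseteq X$, choose $\sigma_Z$ with $\lambda_Z=\sigma_Z\circ\lambda_X$ on the tokens adjacent to $X$, and extend it to fix the new names. In $Z$, replace $X$ by the copy and label the copy by $\sigma_Z\circ\lambda_{X'}$. By (1), this agrees with $\lambda_Z$ on the identified tokens. The substitutions between parents and children, extended to fix the new names, still satisfy Definition 1.

Nodes disjoint from $X$ are unchanged. Below the copy, use the subtree of $X'$, intersecting each node with $X''$ and restricting its view. Delete empty nodes. Merge a node with its only remaining child, keeping the upper view.

We check that no name has two creations at the root. Outside events create the same names as before. Distinct creations in the copy have distinct names under $\lambda_{X'}$, because the old true labelling is an instance of that view. Each such name is new or, by (2), is a name $n$ created in $X$ under $\lambda_X$. In the second case its root label is the true name of that creation in $X$. These true names are pairwise distinct and were not created outside $X$. So the new graph is a witness.

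*The width.* Nodes disjoint from $X$ keep their interfaces and supports. So do the proper ancestors of $X$. Indeed, in a path used to define their interfaces or supports, each maximal passage through $X$, or through the copy, runs from an input of $X$ to an output of $X$, and $(*)$ applies.

Finally, let $Y$ be a node of the subtree of $X'$. Since $X''$ is closed under predecessors in $X'$, every input of $Y\cap X''$ is an input of $Y$. An output of $Y\cap X''$ is used in $X''\setminus Y$ or is some $h(o)$, so it is an output of $Y$. Interfaces and supports in this subtree can therefore only shrink. ∎

*Proof of Theorem 1.* Among the witnesses for $G$ that have a decomposition of width at most $k$, take one with the fewest events. Let $X_0\supsetneq X_1\supsetneq\cdots$ be a branch of its decomposition, starting at the root.

An output of $X_{i+1}$ is an output of $X_i$ or an input of the sibling of $X_{i+1}$. In the second case it belongs to the support of some output of $X_i$. The root has one output, so $X_i$ has at most $(k+1)^i$ outputs. Each output is fed by at most $k$ inputs. With $n=(k+1)(r+1)$ we obtain

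$$|I(X_i)|\le (k+1)^{i+1}(r+1)\le n^{2^i}.$$

Choose an elimination forest $T_i$ of $I(X_i)$ of height at most $k$. Label each vertex with:

- its kind (input, output or name) and, for a token, its predicate;
- for a name, whether it is created in $X_i$;
- for an output, the number of inputs feeding it;
- for each ancestor, whether the two are adjacent and, for a token and a name, the positions of the token at which the name occurs.

The number of labels is elementary in the size of $N$ and in $k$. An embedding of $T_i$ in $T_j$ preserves all adjacencies and argument positions, so it satisfies (1) and (2). It maps the inputs feeding $o$ injectively to those feeding $h(o)$. The two sets have the same size, so it also satisfies (3).

By Lemma 2 and minimality, $T_0,T_1,\dots$ is bad. Fact 1 bounds its length by a computable number $L$, so the witness has at most $2^L$ events.

Up to renaming, all witnesses of that size and all their decompositions can be checked in time elementary in $L$ and the input. This proves decidability. With the quantitative part of Fact 1, and the closure of $\mathbf F_{\varepsilon_0}$ under elementary overheads [23], it proves the upper bound.

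For the lower bound we use nested counter systems. Such a system rewrites state-labelled trees of height at most $h$. Each rule matches a path from the root and relabels it, possibly extending it or removing the subtree at one of its nodes. Deciding whether a given tree can be covered is $\mathbf F_{\varepsilon_0}$-hard when $h$ is part of the input [7, 4].

Represent a node $v$ with parent $u$ by an atom $Q(v,u)$ whose predicate records its state and level, and represent the root by a unary atom. Each rule becomes a net rule on the atoms of a path. Atoms below a removed node remain, but can never be matched again. One further rule consumes the atoms of the target tree and produces $G$. Each node has only one atom, so this match is injective. The net has depth at most $h$, and Proposition 1(a) supplies $k$. ∎

**Corollary 1.** Coverability is decidable for π-terms of bounded width, given the bound.

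## V. Threads with stacks

### A. Assembling blocks

Both of our applications bound the width in the same way. We follow the execution in order, but add certain *blocks* of events in one step, as soon as they begin.

Fix a witness, a topological order of its events, and a set $Z$ of events partitioned into blocks. An arc *enters* a set of events if it goes from an input of the set to one of its events. A *cut* divides the order into a past and a future. At a cut:

- a token is *alive* if it is produced by a past event of $Z$, and is an output of $Z$ or is used by a future event of another block;
- a block *carries* a name if the name occurs in one of the block's inputs or outputs, and also in a token that is produced by a past event of the block and used by a future event of the block.

The *snapshot* at the cut is the family consisting of the set of names of each alive token and the set of names carried by each block. These notions refer to true names. Put

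$$w(K,d)=2K(r+1)+2d+1 .$$

**Lemma 3 (Assembly).** Suppose that at most $K$ arcs enter $Z$ and at most $K$ arcs enter each block. Suppose also that every snapshot, and the set of outputs of every block, has depth at most $d$. Subdivide each arc that enters a block, and add the idle events to $Z$. Then the blocks and the idle events are the leaves of a binary tree with root $Z$ whose inner nodes, with free views, have width at most $w(K,d)$.

The bound does not depend on the width of the blocks, so the lemma can be applied recursively without loss.

*Proof.* Call the idle events inserted on arcs into an event $e$ the *relays* of $e$. For a cut $c$, let $X_c$ consist of the blocks that have a past event, together with the relays of the past events.

Move the cut across the events $e$ of $Z$ in order. If $e$ is the first event of its block, join its relays one at a time to the block, and join the result to the previous $X_c$. Otherwise join the relays of $e$, if any, to one another and then to the previous $X_c$. Nodes made only of relays have at most $K$ inputs and $K$ outputs. A block together with some relays is covered by Lemma 1 and has supports of size at most $2K$. It remains to treat the nodes $X_c$.

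An input of $X_c$ is an input of $Z$ or is *pending*, that is, produced by the relay of a future event. Each block has at most $K$ pending tokens. An output of $X_c$ is alive or is *late*, that is, produced by a future event.

A path in $X_c$ from a pending token of a block $Y$ visits only future events. It cannot leave $Y$, because the relays of future events are not in $X_c$. So it can end only in a late output of $Y$. Hence each output is fed by at most $2K$ inputs. Any other token in a support is an input or output of the part just joined to the previous $X_c$. It is therefore an input of that part or the conclusion of a relay of $e$, and there are at most $2K$ of these. Supports thus have size at most $4K\le w(K,d)$.

We now bound the tree-depth. Delete the inputs of $Z$ and their names, at most $K(r+1)$ vertices. Call a name of the free view *old* if it occurs in a token adjacent to a past event of $Z$ or to one of its relays. An old name that has not been deleted traces back to a creation. The remaining old names therefore have distinct true names. All names of alive tokens are old.

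Let $t$ be a pending token or late output of a block $Y$. Within $X_c$, it is adjacent only to future events of $Y$. Follow a chain of identifications from a position of $t$. The first token on the chain that is adjacent to any other event of $X_c$, if there is one, must be produced by a past event of $Y$ and used by a future event of $Y$. So a name of $t$ is of one of two kinds:

- it is old, and its true name is carried by $Y$; or
- it is *private*: it is not old, and every event of $X_c$ adjacent to a token containing it is a future event of $Y$.

An elimination forest of the snapshot induces one of height at most $d$ on the remaining old names. In it, the names of each alive token lie on a branch. So do the old names in the pending tokens and late outputs of each block. Hang each alive token below its deepest name.

For a block $Y$, consider the graph on its pending tokens, late outputs and private names. Delete the pending tokens and their names. The private names that remain are created, so this graph has tree-depth at most $K(r+1)+d+1$, as in Lemma 1. Hang an elimination forest for it below the deepest remaining old name of its tokens, or make it a separate forest if there is none.

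Every edge now lies on a branch. Restoring the deleted vertices gives height at most $w(K,d)$. ∎

### B. Context-bounded analysis

In the π-calculus a stack is a linked list of private names. We describe this idiom directly on nets.

**Definition 5 (Net with stacks).** The predicates are divided into *plain*, *thread* and *frame* predicates, and only plain ones may be persistent. A thread atom $T(\vec x;u)$ has a distinguished *pointer* $u$. A frame $F(u',u)$ consists of two pointers. Pointers occur nowhere else. Rules have the forms

$$\begin{array}{ll}
\text{plain:}& L\to\nu\vec z.\,E\\
\text{step:}& T(\vec x;u),\,L\to\nu\vec z.\,T'(\vec y;u),\,E\\
\text{push:}& T(\vec x;u)\to\nu u'.\,T'(\vec x;u'),\,F(u',u)\\
\text{pop:}& T(\vec x;u'),\,F(u',u)\to T'(\vec x;u).
\end{array}$$

Here $L$ is a list of plain atoms. The list $E$ of *emitted* atoms consists of plain atoms and new thread atoms, each of the latter with its own fresh pointer. In a step, $T'$ may be omitted. A step is *interactive* if $L$ is nonempty. The *erasure* of the net is obtained by deleting all frames and pointers.

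A *thread* of a run is a maximal sequence of steps, pushes and pops, each consuming the atom $T'$ produced by the previous one. A thread may create names, send them and spawn other threads any number of times. To model shared memory, a thread takes a plain token holding the global state in an interactive step, and later emits it again. A bound on interactive steps is then a bound on context switches per thread. Plain processes are unrestricted.

**Theorem 2.** Let $N$ be a net with stacks whose erasure has depth at most $d$, and let $G$ be plain. Every witness for $G$ in which each thread takes at most $K$ interactive steps has width at most $w(K',D)$, where

$$K'=(K+1)s,\qquad D=d+1+(Ks+2)r .$$

It is decidable, given $N$, $G$, $d$ and $K$, whether such a witness exists.

*Proof.* First subdivide each arc from a plain token to an event of a thread, and regard the idle events as plain. Then no thread uses a token that it emitted. Take as blocks the threads and the individual plain events, and let $Z$ be the whole witness. At most $K'$ arcs enter each block.

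*Emitted atoms.* Cut a thread before each interactive step. This gives an initial phase and at most $K$ later phases. After its first event, a phase uses only tokens produced by its own thread, so some topological order executes it without interruption. At the end of the phase, all the atoms it emitted are present together. Executions project to executions of the erasure, and each pointer occurs in at most one emitted atom. So these atoms have depth at most $d+1$.

A name shared by atoms emitted in two different phases occurs in a premise of the first event of the later one. There are at most $Ksr$ such names. The atoms emitted by the whole thread therefore have depth at most $d+1+Ksr$.

*Snapshots.* The alive tokens belong to the current configuration and are plain atoms or threads that have not started. A thread carries only data names of its current thread atom and, possibly, its initial pointer. Each pointer thus occurs in at most one set of the snapshot. So snapshots, and likewise the outputs of plain events, have depth at most $d+1$. Lemma 3 applies with $K'$ and $D$.

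*Inside a thread.* The frames that are popped match pushes with pops in a well-nested way. Frames that are never popped appear in no interface. Call an interval of the thread *balanced* if it separates no matched pair. A balanced interval with several events either splits into two balanced intervals, or begins with a push and ends with the matching pop. In the second case, split off the push and then the pop.

Each node obtained in this way has at most $K'$ inputs. Its outputs are emitted atoms, at most one thread atom and at most one frame, so they have depth at most $D$. By Lemma 1 its interface has tree-depth at most $K'(r+1)+D+1$, and its supports have size at most $2K'$. These bounds are unaffected by subdividing arcs that enter the thread. This proves the width bound.

For decidability, count the interactive steps in the thread predicates, allow at most $K$, and apply Theorem 1. ∎

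## VI. A type system for recursive topologies

We now allow the body of a recursive procedure to be a concurrent system. A *program* consists of finitely many definitions and a closed main term. We treat the main term as a procedure Main that has no parameters and is never called.

Names are sorted as in [22], with a distinguished sort of *signals* that carry no payload. Put

$$\mathit{Env}(\vec y)=\big(\textstyle\sum_i\tau.\bar y_i\big)^* .$$

This process holds the signals $\vec y$ forever and may send on them at will. The *skeleton* of $A(\vec x):=P_A$ is the call-free term $\nu\vec x.(\mathit{Env}(\vec x)\parallel P_A^\circ)$, where $P_A^\circ$ has $\mathit{Env}(\vec y)$ in place of each call $B\langle\vec y\rangle$.

**Definition 6 (Well-typed program).** A well-sorted program is *well-typed with bound $d$* if:

1. each output on a signal is a *message* $\bar a$, which has no continuation, is not a summand of a larger choice, and is not itself replicated;
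2. parameters and arguments of calls are signals, and parameters occur only as subjects of prefixes;
3. every skeleton has depth at most $d$.

A procedure is a *source* if no input on a parameter occurs within a replication. It is a *sink* if no output on a parameter occurs within a replication.

Everything here except (3) is syntactic. For monadic skeletons, (3) can be certified, and $d$ computed, by the type inference of [12]. The resulting class has decidable membership and contains the terms typable in [12] as its call-free case. Mobility inside a procedure is limited only by (3).

An *architecture* is a finite directed graph on procedure names, all reachable from Main, in which each vertex is marked *source*, *sink* or *duplex*. Main is marked source. A program *conforms* to it if its calls follow the edges and the procedures marked source or sink are so. The mark duplex imposes no constraint. Below, "source" and "sink" refer to the marks.

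**Example 2.** The procedure

$$A(x):=\nu y.\big((\tau.A\langle y\rangle)^*\parallel(y.y.\bar x)^*\parallel\tau.\bar x\big)$$

can be marked source. It builds a tree of unbounded height and degree, and each link of the tree can carry unboundedly many messages.

### A. Soundness

**Theorem 3.** A well-typed program conforming to an architecture in which every cycle contains a source has bounded width. The bound is computable from the program and $d$.

*Proof.* The initial event and each call event start an *activation*, to which they belong. Any other event belongs to the activation that produced its input or $\tau$ premise. Activations form a tree.

By induction on the run, using (1) and (2), every name in a token of an activation $\gamma$ was created by $\gamma$ or is an argument of $\gamma$. Moreover, the arguments of $\gamma$ were created by its parent. So different activations interact only through calls and messages.

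We can replay the past events of $\gamma$ in its skeleton. Each message that $\gamma$ receives on a parameter or from a child is taken from the corresponding $\mathit{Env}$. This proves:

$(\dagger)$ At any cut, the sets of names of the current tokens of $\gamma$, together with the argument lists of the calls it has issued, have depth at most $d$ when restricted to the names created by $\gamma$.

For an activation $\alpha$ of a source, let $Z_\alpha$ consist of the events of $\alpha$ and its descendants. An arc entering $Z_\alpha$ comes from the call of $\alpha$ or from a message received on a parameter. Each input prefix on a parameter fires at most once in $\alpha$. So at most $K$ arcs enter $Z_\alpha$, where $K$ is $s$ plus the number of input prefixes in the program. The outputs of $Z_\alpha$ are messages on the arguments of $\alpha$, and possibly $g$.

The *cluster* of $\alpha$ consists of $\alpha$ and the descendants reached from it without calling a source. Every cycle contains a source, so the cluster has height at most the number $p$ of procedures. Partition $Z_\alpha$ into the individual events of the cluster and the sets $Z_\beta$, for the source activations $\beta$ called from the cluster.

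Consider a snapshot, and delete the names of $g$ and the arguments of $\alpha$, at most $2r$ names. A block $Z_\beta$ now carries only arguments of $\beta$. Each set of the snapshot is therefore a singleton, or is contained in the names of a current token or an argument list of a call of some activation in the cluster.

By $(\dagger)$, each activation of the cluster has an elimination forest of height at most $d$ on its own names. Its arguments lie on one branch of its parent's forest, so we may hang its forest below them. Hence the snapshot has depth at most $pd+2r$. The outputs of a block have depth at most $sr$.

Apply Lemma 3 to the sets $Z_\alpha$, from the leaves of the activation tree up to Main, with $D=pd+(s+2)r$. The arcs entering $Z_\beta$ come from non-persistent tokens. Subdividing them later only renames inputs of the nodes already built. The resulting decomposition has width at most $w(K,D)$. ∎

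### B. The decidable architectures

**Theorem 4 (Dichotomy).** Fix an architecture. Coverability for the conforming programs that are well-typed with a given bound is decidable if and only if every cycle contains a source or a sink.

*Proof.* **Decidability.** We eliminate the sinks and use Theorems 1 and 3.

We make two preliminary changes. First, we move the goal to Main. Give each other procedure a new parameter $e$ and replace its body by $\nu e'.(e'.\bar e\parallel P_A)$. In Main, use $e'.G'$ with a new inert goal $G'$ in place of $e'.\bar e$. Pass $e'$ in every call, and put the message $\bar e'$ beside the old goal. Second, we split each parameter into an input copy and an output copy, and pass the corresponding argument twice. Both changes preserve the marks. They raise the depth of skeletons by at most $2r+2$.

A *script* for a sink $A$ is a sequence $v_1o_1\cdots v_jo_j$. Each $v_i$ is a multiset of input parameters, each $o_i$ is an output parameter, and $j$ is at most the number of output prefixes in $P_A$. Scripts with the same $o_i$ are ordered componentwise. By Dickson's lemma, this is a well-quasi-order.

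The *tester* for a script calls $A$ on fresh signals, sends $v_1$, waits for $o_1$, sends $v_2$, and so on. If it can finish, we say that $A$ *performs* the script. The performed scripts form an upward-closed set. For a script $\rho$, let $Q_\rho$ be the finite process that receives $v_1$, emits $o_1$, receives $v_2$, and so on.

An activation of a sink, with its descendants, meets the rest of an execution only through messages on its arguments. Recording what it receives before each of its outputs gives a script $\rho$ that it performs. This allows two *exchanges*:

- the activation can be replaced by $Q_{\rho'}$ for any $\rho'\le\rho$;
- a process $Q_\rho$ can be replaced by an activation that performs $\rho$.

In both cases, the replacement runs its $i$-th stage at the moment when the original emits $o_i$, using messages that the original had received by then. The rest of the execution is unchanged, except for leftover messages.

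Let $U=(U_A)$ be a family of upward-closed sets of scripts. Let $P[U]$ be the program in which each sink $A$ is redefined as $\sum_{\rho\in\min U_A}\tau.Q_\rho$. These bodies contain no calls, restrictions or replications. Every remaining cycle contains a source, so coverability in $P[U]$ is decidable.

Let $\Phi(U)_A$ be the set of scripts performed by the original body of $A$ when its calls go to the procedures of $P[U]$. To compute it, we use the theorem of Valk and Jantzen [25]:

> The minimal elements of an upward-closed set $V\subseteq\mathbb N^m$ are computable if one can decide, for each $u\in(\mathbb N\cup\{\omega\})^m$, whether some $v\le u$ lies in $V$.

For fixed $o_1,\dots,o_j$, this question is coverability for a tester that uses $(\tau.\bar x)^*$ at the entries $\omega$. The tester and the original body of $A$ lie on no cycle of the test program, and the tester's skeleton has only outermost restrictions. So Theorems 1 and 3 decide the question.

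Put $U^0_A=\emptyset$ and $U^{n+1}=\Phi(U^n)$. The exchanges show that $\Phi$ is monotone. The chain therefore ascends, and by Dickson's lemma it reaches a fixed point $U$, which we detect by comparing minimal elements.

Induction on $n$, using the exchanges, gives two facts. Every script in $U^n_A$ is performed by $A$ in $P$. Conversely, the script of any activation of $A$ in which sink activations are nested at most $n$ deep, counting itself, belongs to $U^n_A$. Applying the exchanges once more, to the outermost sink activations, shows that $P$ covers the goal if and only if $P[U]$ does.

**Undecidability.** Suppose $A_0,\dots,A_{m-1}$ is a cycle of duplex procedures. Take a deterministic Turing machine with a one-way infinite tape. Each activation on the cycle will be a tape cell. With signals $\mathit{in}_q,\mathit{out}_q$ for the states $q$, and $t_a$ for the tape symbols $a$, define

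$$A_i(\vec{\mathit{in}},\vec{\mathit{out}}):=\nu\,\vec{\mathit{in}}'\,\vec{\mathit{out}}'\,\vec t.\Big(A_{i+1\bmod m}\langle\vec{\mathit{in}}',\vec{\mathit{out}}'\rangle\parallel\bar t_{\mathrm{blank}}\parallel\prod_q(\mathit{in}_q.H_q)^*\parallel\prod_q(\mathit{out}'_q.H_q)^*\Big).$$

For a halting state, $H_q$ is the goal. Otherwise $H_q=\sum_a t_a.(\bar t_b\parallel\bar z)$, where the machine in state $q$ reading $a$ writes $b$ and enters $q'$. The signal $z$ is $\mathit{in}'_{q'}$ for a move to the right and $\mathit{out}_{q'}$ for a move to the left.

The procedures on a shortest path from Main to the cycle have no parameters and call one another in turn. The last of them calls the first cell and sends it the initial state. All other bodies are $\mathbf 0$. The program conforms, and its skeletons have only outermost restrictions, so it is well-typed with a computable bound. There is only one head at any time, and the goal is coverable if and only if the machine halts. ∎

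### C. Expressiveness

Label some rules of a net with letters. Its *language* is the set of words read along executions that end in a configuration containing $G$.

**Theorem 5.** Some well-typed program of bounded width has the language

$$\mathcal L=\{a^nb^nc^id^j \mid n,i\ge0,\ 0\le j\le2^i\}.$$

No depth-bounded net has this language, and neither does any net whose runs have bounded tree-width.

*Proof.* Write $\tau_a$ for a $\tau$-prefix labelled $a$, and let

$$A(x):=\tau.\bar x+\tau_a.\nu y.\big(A\langle y\rangle\parallel y.\tau_b.\bar x\big),\qquad \mathrm{Main}:=\nu y.\big(A\langle y\rangle\parallel y.Q\big).$$

Here $Q$ encodes, with finitely many names, the usual Petri net for weak doubling. It starts with one token, at most doubles the number of tokens at each $c$, then spends one token on each $d$, and finally reaches $G$. The program is well-typed and $A$ is a source, so Theorem 3 applies. Its language is $\mathcal L$.

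Suppose a depth-bounded net has language $\mathcal L$. We argue as in [14]. Let $C_n$ be the configuration reached after $a^n$ in an accepting execution for $a^nb^n$. Configurations of bounded depth are well-quasi-ordered by inclusion up to injective renaming [21, 10]. So $C_n$ is included in $C_m$ for some $n<m$. Then $a^mb^n$ is accepted, a contradiction.

The runs that end with a $G$-token present, with names forgotten, are definable in monadic second-order logic. Indeed, the condition on names says that no chain of identifications joins two creations. If these runs have bounded tree-width, their vectors of label counts form a semilinear set [5]. The Parikh image of $\mathcal L$ is not semilinear. ∎

## VII. Related Work

Depth boundedness is due to Meyer [21]. Wies, Zufferey and Henzinger [26] decide coverability for it without knowing the bound. Hüchting, Majumdar and Meyer [16] decide whether a given depth bound holds, which offers another way to check Definition 6(3). The type systems of D'Osualdo and Ong [11, 12] and of Hüttel [17] identify classes inside the depth-bounded fragment. We use such certificates for the components of a system whose overall depth is unbounded.

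Madhusudan and Parlato [20] explained many decidability results for stacks and queues by the bounded tree-width of runs, and split-width [6] develops this approach. Our decompositions are branch decompositions, and the splitting of well-nested intervals in Theorem 2 comes from that line of work. The difference is that our interfaces may have unbounded size. They are compared by a well-quasi-order, where tree automata would classify them into finitely many types. We consequently obtain coverability, but not monadic second-order model checking.

Shortening a derivation by replacing a node with a dominating descendant is familiar from branching vector addition systems [9, 19]. Encoding bounded-depth structures as labelled forests follows Ding [10] and Meyer [21]. What is new in Lemma 2 is the notion of interface, which makes replacement sound when pieces share fresh names and depend on each other in both directions.

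Recursion has been combined with unbounded concurrency in asynchronous programs [24], context-bounded dynamic networks [1], shaped stacks [18] and recursive Petri nets [13]. These models have no mobility of fresh names. The bound per thread in Theorem 2 is that of Atig, Bouajjani and Qadeer [1], and their decidability result corresponds to an erasure without names. Delpy, Muscholl and Sutre [8] recently proved safety decidable for finite-state processes on trees of unbounded height, by bounding the alternations between communication with the parent and with the children. In Theorem 4 the nodes are depth-bounded systems and such alternations are unrestricted. The algorithms for these special models have much lower complexity than ours.

## VIII. Future Directions

Corollary 1 needs the width bound as input. The bound is computed in both our applications, but we do not know whether the mere promise of bounded width suffices, as it does for depth [26]. We also leave open whether termination is decidable for terms of a given width.

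The two applications restrict mobility in different ways. Stack frames hold no data names in Section V, and only signals cross a call in Section VI. Theorem 1 has neither restriction, so a type system that removed both would need only a new bound on width.
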